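\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\begin{document}

\title{Sharp Bounds on the Higgs Self-Couplings in Singlet Scalar Dark Matter Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo et al.\ recently found that Higgs self-coupling measurements add little to the constraints on four benchmark regions of the real singlet dark matter model. We replace this comparison by analytic one-loop bounds that hold for any number of singlets with arbitrary mixing. If the lightest singlet is the dark matter, then direct detection, invisible Higgs decays and perturbative unitarity limit the relative shift $R_3(s)$ of the momentum-dependent trilinear coupling to $\sqrt{|R_3(s)|}\le 0.04+2.7\TeV/\sqrt{m_2^2-s}$. Here $\sqrt s\le1\TeV$ is the di-Higgs mass and $m_2\ge2\TeV$ is the mass of the second-lightest singlet. The bound holds for every dark matter mass and production mechanism. A $5\%$ deviation therefore requires a second singlet below $15\TeV$. In the minimal model the shift is at most $1.6\times10^{-3}$, and below $8\times10^{-6}$ for masses up to $300\GeV$, which corrects both precision targets proposed by Luo et al. Two further bounds need no dark matter input. At zero momentum the ratio of the trilinear shift to the single-Higgs coupling shift is at most $8v^2\|A\|/m_h^2$, where $A$ is the portal matrix. The attainable region of the $(\kappa_3,\kappa_4)$ plane is bounded by a parabola. A single singlet saturates both bounds.
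\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A stable gauge-singlet scalar coupled to $H^\dagger H$ is the simplest candidate for dark matter (DM) \cite{Silveira,Cline}. Its loops shift the trilinear and quartic Higgs coupling modifiers $\kappa_3$ and $\kappa_4$. Future colliders aim to measure $\kappa_3$ to about $5\%$, so it is natural to ask how large a shift such a dark sector can produce.

Luo et al.\ \cite{Luo} addressed this question for one real singlet, using the one-loop effective potential in four parameter regions selected by specific production mechanisms. They concluded that planned measurements add no constraint. They also reported that the window $0.995<\kappa_3<1.005$ would cut into the heavy thermal region, and that $0.9999<\kappa_3<1.0001$ would match the invisible decay limit at low mass. Their analysis leaves open other cosmological histories and larger dark sectors, although a second singlet already changes the DM phenomenology substantially \cite{Casas}. It also neglects external momenta, which is not justified for light DM.

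The one-loop effects of a single singlet are well known \cite{Craig,Curtin,HeZhu,Voigt}. Englert and Jaeckel \cite{EJ} showed that their momentum dependence matters in di-Higgs production. Recent projections appear in Ref.~\cite{Detering}, and general models can be evaluated numerically point by point \cite{anyHH}. The relative size of self-coupling and single-Higgs deviations was studied in extended scalar sectors in Ref.~\cite{Bahl}. Durieux, McCullough and Salvioni \cite{DMS} used power counting to estimate that this ratio is at most about $600$ in untuned models.

In this work we derive three bounds that hold for any number of singlets, with mass and portal matrices that need not commute. The first, Eq.~\eqref{eq:main}, limits the physical trilinear form factor whenever the lightest singlet is the DM, uniformly in its mass and origin. The second, Eq.~\eqref{eq:ratio}, fixes the ratio of the trilinear and single-Higgs shifts in terms of the portal eigenvalues. The third, Eq.~\eqref{eq:parabola}, gives the exact range of the effective couplings $(\kappa_3,\kappa_4)$, using a theorem of Hein\"avaara \cite{Heinavaara}. To our knowledge all three are new. As in Ref.~\cite{Luo}, we treat the Higgs couplings at one loop and the DM observables and unitarity at leading order.

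Section~\ref{sec:model} defines the model, and Section~\ref{sec:dm} collects the experimental input. Section~\ref{sec:kappa} gives the self-couplings and the loop estimates that we need. The bounds are derived in Section~\ref{sec:constraints}, and Section~\ref{sec:conclusion} concludes.

\section{The $\mathbf{Z}_2$-Symmetric Singlet Model}
\label{sec:model}

We add to the Standard Model (SM) $N$ real singlets $S=(S_1,\dots,S_N)$, odd under an unbroken $\mathrm Z_2$ symmetry:
\begin{equation}
\mathcal L=\mathcal L_{\rm SM}+\tfrac12\,\partial_\mu S^T\partial^\mu S-\tfrac12\,S^Tb_2S-V_4(S)-S^TAS\,H^\dagger H .
\end{equation}
The matrices $b_2$ and $A$ are real and symmetric, and $V_4$ is an arbitrary quartic. We work in the basis where
\begin{equation}
\mathcal M=b_2+Av^2={\rm diag}(m_1^2,\dots,m_N^2),\qquad 0<m_1\le m_2\le\cdots .
\end{equation}
The model of Ref.~\cite{Luo} has $N=1$ and $A=a_2$, and for it we set $m_2=\infty$. We write $\|A\|$ for the largest absolute eigenvalue of $A$, and $\bar a=(\Tr A^2)^{1/2}\ge\|A\|$.

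Perturbative unitarity \cite{LQT} bounds $\bar a$ independently of $N$. Write $H^\dagger H=\frac12\sum_{n=1}^4\phi_n^2$ and consider the normalized state $\sum_n|\phi_n\phi_n\rangle/\sqrt8$. Up to an overall sign, its high-energy amplitudes into normalized singlet pairs are $2A_{ii}$ for $S_iS_i$ and $2\sqrt2A_{ij}$ for $S_iS_j$ with $i<j$. The corresponding column of the $s$-wave matrix has norm at least $2\bar a/16\pi$. Requiring all eigenvalues to lie in $[-\frac12,\frac12]$ gives
\begin{equation}
\bar a\le4\pi .
\label{eq:unit}
\end{equation}
For $N=1$ this is the known limit. It is generous, since perturbation theory is estimated to be reliable only for $a_2\lesssim7.5$ \cite{EH}.

\section{Dark Matter Constraints on the Model}
\label{sec:dm}

Suppose that $S_1$ is the DM, with the standard local density and velocity distribution. We assume nothing about how it was produced. With $a=|A_{11}|$, its nucleon cross section and the invisible Higgs width are \cite{Cline}
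\begin{equation}
\sigma_{\rm SI}=\frac{a^2f_N^2m_N^4}{\pi(m_1+m_N)^2m_h^4},\qquad
\Gamma_{\rm inv}=\frac{a^2v^2}{8\pi m_h}\sqrt{1-\frac{4m_1^2}{m_h^2}} .
\end{equation}
We use $v=246.22\GeV$, $m_h=125.2\GeV$, a nucleon mass $m_N=0.939\GeV$, $f_N=0.30$ and a SM Higgs width of $4.1$~MeV.

For $m_1\le20\GeV$, the limit ${\rm BR}_{\rm inv}\le0.107$ \cite{ATLAS} gives $\Gamma_{\rm inv}\le0.50$~MeV. For $m_1\ge20\GeV$ we use a conservative envelope of the LZ limit \cite{LZ}, continued linearly to large mass as usual:
\begin{equation}
\sigma_{\rm SI}\le3.5\times10^{-47}\,{\rm cm}^2\times\max(0.3,\;m_1/{\rm TeV}).
\end{equation}
Together these give
\begin{equation}
a\le\begin{cases}5.3\times10^{-3},& m_1\le300\GeV,\\[2pt]
0.032\,(m_1/{\rm TeV})^{3/2},& m_1\ge300\GeV.\end{cases}
\label{eq:dm}
\end{equation}
As a check, Eq.~(4) of Ref.~\cite{EH} corresponds to the slightly stronger coefficient $0.030$. Equation~\eqref{eq:dm} is our only DM input, and it restricts only one entry of $A$.

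\section{The Higgs Potential and the Momentum-Dependent Self-Coupling}
\label{sec:kappa}

The singlets see the Higgs field only through the mass matrix $\mathcal M+AX$, where $X=2H^\dagger H-v^2=2vh+h^2$. Their Coleman--Weinberg potential is
\begin{equation}
U(X)=\frac1{64\pi^2}\Tr\,(\mathcal M+AX)^2\left[\ln\frac{\mathcal M+AX}{\mu^2}-\frac32\right].
\end{equation}
The terms linear and quadratic in $X$ are absorbed by fixing $v$ and $m_h$. The zero-momentum deviations $R_n^{(0)}=\kappa_n-1$ are then
\begin{equation}
R_3^{(0)}=\frac{8v^4}{3m_h^2}U'''(0),\qquad
R_4^{(0)}=6R_3^{(0)}+\frac{16v^6}{3m_h^2}U''''(0).
\label{eq:R0}
\end{equation}
For $N=1$ these reproduce the singlet terms of Ref.~\cite{Luo}.\footnote{We normalize to the tree-level SM couplings. Reference~\cite{Luo} includes the top loop in the denominator, which raises $R_3$ by about $10\%$ and affects none of the comparisons below.}

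At nonzero momenta we expand the effective action $\frac12\Tr\ln(-\partial^2+\mathcal M+AX)$ to third order in $X$. For $h^*\to hh$ at invariant mass squared $s\ge4m_h^2$, the loop integrals are
\begin{align}
B_{ij}(p^2)&=-\int_0^1dx\,\ln\left[xm_i^2+(1-x)m_j^2-x(1-x)p^2-i0\right],\\
C_{ijk}&=\int_{x_n\ge0}\frac{d^3x\;\delta(1-x_1-x_2-x_3)}{x_1m_i^2+x_2m_j^2+x_3m_k^2-Q-i0},
\end{align}
where $Q=s\,x_1x_2+m_h^2\,x_3(1-x_3)\le s/4$. The quadratic part of the action combines with the tree potential into $XKX/8v^2$. On shell, $K=m_h^2+\delta K$ with
\begin{equation}
\delta K(p^2)=-\frac{v^2}{8\pi^2}\sum_{ij}A_{ij}^2\left[B_{ij}(p^2)-{\rm Re}\,B_{ij}(m_h^2)\right].
\end{equation}
Substituting $X=2vh+h^2$ gives the propagator $1/[p^2-K(p^2)]$ and the vertex
\begin{equation}
\Gamma_{hhh}=\frac{K(s)+2K(m_h^2)}{v}+\frac{v^3}{2\pi^2}\sum_{ijk}A_{ij}A_{jk}A_{ki}C_{ijk}.
\end{equation}

In unitary gauge the singlet loops attach only to Higgs lines. A di-Higgs amplitude therefore becomes $\kappa_V^2\{\mathcal A_0+[1+R_3(s)]\mathcal A_3\}$. Here $\mathcal A_3$ is the part of the lowest-order SM amplitude containing $h^*\to hh$, and $\mathcal A_0$ is the rest. The wave-function factor $\kappa_V$ also rescales all single-Higgs couplings, so $R_3(s)$ is the shift of $\kappa_3/\kappa_V$. Combining the vertex and the propagator, we find
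\begin{equation}
R_3(s)=\frac{\delta K(s)+2\,\delta K(m_h^2)}{3m_h^2}+\frac{\delta K(s)}{s-m_h^2}
+2M_0^2\sum_{ijk}A_{ij}A_{jk}A_{ki}C_{ijk},
\label{eq:Rs}
\end{equation}
where $M_0^2=v^4/(12\pi^2m_h^2)=1.98\times10^{-3}\TeV^2$. The last term at $Q=0$ equals $R_3^{(0)}$.

For $N=1$, $R_3^{(0)}=M_0^2a_2^3/m_1^2$ diverges as $m_1\to0$. The physical form factor does not. We now bound the three integrals that can have an open $S_1S_1$ threshold, uniformly in $m_1$. Let $r=s/m_h^2\ge4$.

We begin with the bubble. Write ${\rm Re}\,B_{11}(p^2)=-\ln\max(m_1^2,p^2/4)+e(p^2)$. Below threshold, $e$ increases from $0$ to $2$. Above threshold, with $\beta^2=1-4m_1^2/p^2$,
\[
e=2-(1+\beta)\ln(1+\beta)-(1-\beta)\ln(1-\beta)\in[2-\ln4,\;2].
\]
Thus ${\rm Re}[B_{11}(s)-B_{11}(m_h^2)]$ lies between $-\ln4r$ and $2$, and
\begin{equation}
\left|{\rm Re}[B_{11}(s)-B_{11}(m_h^2)]\right|\le\ln4r,\qquad 0\le{\rm Im}\,B_{11}\le\pi .
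\label{eq:B11}
\end{equation}

Next we consider $C_{111}$, in units $m_h=1$. With $w=x_1+x_2$ and $u=|x_1-x_2|$, the measure is $dw\,du$ on $0\le u\le w\le1$, and $Q=w+(r/4-1)w^2-ru^2/4$. Trading $w$ for $q=Q$ gives
\begin{equation}
C_{111}=\int\frac{\rho(q)\,dq}{m_1^2-q-i0},\qquad
\rho(q)=\int_0^1du\,\frac{\theta\big(q-u(1-u)\big)\,\theta\big(\tfrac r4(1-u^2)-q\big)}{\sqrt{1+(r-4)(q+ru^2/4)}} .
\end{equation}
Here $0\le\rho\le1$ and $\int\rho\,dq=\frac12$. Let $q$ increase by $\ell\le1$. The first step function adds a set of $u$ of measure at most $2\sqrt\ell$, and the second removes one of measure at most $\sqrt\ell$. The remaining factor decreases, and for $q\ge0$ the $u$ integral of its $q$ derivative has modulus at most
\[
\frac{r-4}2\int_0^\infty du\left[1+\tfrac14r(r-4)u^2\right]^{-3/2}=\sqrt{1-4/r}\le1 .
\]
Hence $|\rho(q+\ell)-\rho(q)|\le2\sqrt\ell$. We split
\[
{\rm Re}\,C_{111}=\int_0^\infty\frac{dt}{t}\left[\rho(m_1^2-t)-\rho(m_1^2+t)\right]
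\]
at $t=\frac13$, which bounds its modulus by $4\sqrt{2/3}+\frac32<4.8$. Since $|{\rm Im}\,C_{111}|\le\pi$, we obtain
\begin{equation}
|C_{111}|\le6/m_h^2\qquad\text{for all }m_1\text{ and all }s\ge4m_h^2 .
\label{eq:C111}
\end{equation}

Finally, consider a triangle with two $S_1$ lines and one line $j\ge2$, in any order, and assume $\mu_2^2\equiv m_2^2-s>0$. Give the heavy line the Feynman parameter $y/(1+y)$, and divide the remainder between the light lines in the ratio $u:(1-u)$. Then
\begin{equation}
C_{11j}=\int_0^1du\int_0^\infty\frac{dy}{(1+y)(\Delta+cy+m_j^2y^2-i0)},\qquad \Delta=m_1^2-u(1-u)p^2 .
\end{equation}
Here $p^2\in\{m_h^2,s\}$ is the invariant entering between the light lines. The coefficient $c$ equals $m_j^2+m_1^2$ minus a weighted mean of the other two invariants, so $c\ge\mu_2^2$.

We may rotate the $y$ contour to $\arg y=-\pi/4$, because $cy+m_j^2y^2$ has a negative imaginary part in the sector swept out. On the new contour its argument lies in $[-\pi/2,-\pi/4]$. The modulus of the denominator is therefore at least $\max\{|\Delta|,\,\mu_2^2|y|(1+|y|)\}/\sqrt2$. Splitting at $|y|=|\Delta|/\mu_2^2$ bounds the inner integral by $\sqrt2\,[1+\ln(1+\mu_2^2/|\Delta|)]/\mu_2^2$. The set of $u$ with $|\Delta|\le\ell$ has measure at most $\sqrt{8\ell}/m_h$, so the increasing rearrangement of $|\Delta|$ is at least $m_h^2u^2/8$. Integrating over $u$ gives
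\begin{equation}
|C_{11j}|\le\frac{\sqrt2}{\mu_2^2}\left[3+\ln\left(1+\frac{8\mu_2^2}{m_h^2}\right)\right].
\label{eq:C11j}
\end{equation}

\section{Bounds on the Higgs Self-Couplings}
\label{sec:constraints}

We first derive the consequences of Eq.~\eqref{eq:dm}, starting at zero momentum. Define
\[
\omega^2=\sum_{j\ge2}A_{1j}^2,\qquad \alpha^2=\sum_{j,k\ge2}A_{jk}^2,\qquad\text{so that}\qquad \bar a^2=a^2+2\omega^2+\alpha^2 .
\]
We call the lines with $j\ge2$ heavy, and let $z$ be the sum of their Feynman parameters. Each denominator is at least $(1-z)m_1^2+zm_2^2$. For zero, one, two and three heavy lines, $2C_{ijk}$ is therefore at most
\[
\frac1{m_1^2},\qquad \frac{\pi}{2m_1m_2},\qquad\frac2{m_2^2},\qquad\frac1{m_2^2},
\]
respectively. The second entry uses $(1-z)m_1^2+zm_2^2\ge2m_1m_2\sqrt{z(1-z)}$. By the Cauchy--Schwarz inequality, the corresponding sums of $|A_{ij}A_{jk}A_{ki}|$ are at most $a^3$, $3a\omega^2$, $3\alpha\omega^2$ and $\alpha^3$. Moreover $\omega^2\le\bar a^2/2$ and $6\alpha\omega^2+\alpha^3\le3\alpha\bar a^2-2\alpha^3\le\sqrt2\,\bar a^3$. Hence
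\begin{equation}
\frac{|R_3^{(0)}|}{M_0^2}\le\bar a\,\frac{a^2}{m_1^2}+\frac{3\pi}4\,\frac{a\,\bar a^2}{m_1m_2}+\sqrt2\,\frac{\bar a^3}{m_2^2}
\le\bar a\left(\frac a{m_1}+\frac{2^{1/4}\,\bar a}{m_2}\right)^2,
\label{eq:zero}
\end{equation}
where we used $3\pi/4<2^{5/4}$. Neither coefficient in the last bracket can be lowered. The first is attained for $N=1$. The second is attained for $N=2$ with $A_{11}=0$, $A_{12}=\bar a/2$, $A_{22}=\bar a/\sqrt2$ and $m_1/m_2\to0$.

For $m_1\ge300\GeV$, Eq.~\eqref{eq:dm} and $a\le\bar a$ show that $a/m_1$ is largest where the two limits meet. This happens at $m_1=(\bar a/0.032)^{2/3}\TeV$, which is $53.6\TeV$ for $\bar a=4\pi$. In this mass range,
\begin{equation}
\sqrt{|R_3^{(0)}|}\le0.037\left(\frac{\bar a}{4\pi}\right)^{5/6}+\frac{2.36\TeV}{m_2}\left(\frac{\bar a}{4\pi}\right)^{3/2}.
\label{eq:zeronum}
\end{equation}

We now restore the momenta and allow every $m_1$. We take $2m_h\le\sqrt s\le1\TeV$, which covers the region where di-Higgs production is most sensitive to $\kappa_3$, and $m_2\ge2\TeV$. We replace $\bar a$ by its upper limit $4\pi$. In numerical expressions, $m_1$ and $\mu_2$ are in TeV.

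The momentum terms of a Feynman denominator that involve a heavy line sum to at most $zs$. Every loop with at most one $S_1$ line therefore has a denominator of at least $z\mu_2^2$. For these triangles, the estimates above hold with $m_2\to\mu_2$. For these bubbles, $B_{ij}$ is real and
\[
0\le\frac{B_{ij}(s)-B_{ij}(m_h^2)}{s-m_h^2}\le B'_{ij}(s)\le\frac1{2\mu_2^2}.
\]
This difference quotient enters Eq.~\eqref{eq:Rs} with the coefficient $-A_{ij}^2M_0^2(s+2m_h^2)/2v^2$, and $(s+2m_h^2)/2v^2\le8.51$. Loops with at most one $S_1$ line thus contribute at most
\begin{equation}
M_0^2\,\bar a^2\,(\sqrt2\,\bar a+4.26)/\mu_2^2\le6.9/\mu_2^2 .
\label{eq:heavy}
\end{equation}

For the remaining loops, suppose first that $m_1\ge1\TeV$, and put $\mu_1^2=m_1^2-s/4$. All denominators are at least $(1-z)\mu_1^2+z\mu_2^2$. The triangle estimates then hold with $m_{1,2}\to\mu_{1,2}$, and $B'_{11}(s)\le1/(6\mu_1^2)$. Since $m_1^{3/2}/\mu_1$ increases with $m_1$ in this range, $a/\mu_1\le4\pi/53.6$ as before. Adding Eq.~\eqref{eq:heavy}, we find
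\begin{align}
|R_3(s)|&\le M_0^2\left[(\bar a+1.42)\frac{a^2}{\mu_1^2}+\frac{3\pi}4\frac{a\,\bar a^2}{\mu_1\mu_2}\right]+\frac{6.9}{\mu_2^2}\nonumber\\
&\le1.53\times10^{-3}+\frac{0.18}{\mu_2}+\frac{6.9}{\mu_2^2}.
\label{eq:caseI}
\end{align}

Suppose next that $m_1<1\TeV$, so that $a\le0.032$. The $S_1S_1$ bubble contributes
\[
-\frac{a^2v^2}{8\pi^2m_h^2}\left\{\left(\frac13+\frac1{r-1}\right)\left[B_{11}(s)-{\rm Re}\,B_{11}(m_h^2)\right]+\frac{2i}3\,{\rm Im}\,B_{11}(m_h^2)\right\}.
\]
For $4\le r\le64$, Eq.~\eqref{eq:B11} bounds the real part of the braces by $\frac13(\ln256+\ln16)$ and the imaginary part by $4\pi/3$. Their modulus is thus below $5.03$. Together with Eq.~\eqref{eq:C111}, the loops made only of $S_1$ contribute at most
\begin{equation}
0.25\,a^2+1.52\,a^3 .
\label{eq:light}
\end{equation}
The right side of Eq.~\eqref{eq:C11j}, multiplied by $\mu_2$, decreases with $\mu_2$. Since $\mu_2\ge\sqrt3$, this gives $|C_{11j}|\le8.44/\mu_2$. The triangles with one heavy line therefore contribute at most $3M_0^2a\bar a^2\times8.44/\mu_2$, and
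\begin{equation}
|R_3(s)|\le3.1\times10^{-4}+\frac{0.254}{\mu_2}+\frac{6.9}{\mu_2^2}.
\label{eq:caseII}
\end{equation}

The right sides of Eqs.~\eqref{eq:caseI} and \eqref{eq:caseII} are both smaller than $(0.04+2.7/\mu_2)^2$. For the first this holds term by term. For the second, the difference $1.29\times10^{-3}-0.038/\mu_2+0.39/\mu_2^2$ has negative discriminant. We conclude that, for every $N$, every mixing pattern and every DM mass,
\begin{equation}
\boxed{\;\sqrt{|R_3(s)|}\le0.04+\frac{2.7\TeV}{\sqrt{m_2^2-s}}\;}
\qquad(2m_h\le\sqrt s\le1\TeV,\ \ m_2\ge2\TeV).
\label{eq:main}
\end{equation}
Decoupling is thus controlled by the second-lightest singlet, however light the DM is. A deviation of $5\%$ requires $m_2<15\TeV$, and one of $30\%$ requires $m_2<5.5\TeV$.

For the minimal model, Eqs.~\eqref{eq:dm}, \eqref{eq:light} and \eqref{eq:main} give
\begin{equation}
|R_3(s)|\le1.6\times10^{-3}\ \ \text{for all }m_1,\qquad
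|R_3(s)|<8\times10^{-6}\ \ \text{for }m_1\le300\GeV .
\label{eq:minimal}
\end{equation}
The first number is within $20\%$ of the best possible under our assumptions. Indeed, $a_2=4\pi$ and $m_1\simeq53.6\TeV$ give $R_3(4m_h^2)\simeq1.35\times10^{-3}$.

Equation~\eqref{eq:minimal} corrects both precision targets of Ref.~\cite{Luo}. The window $0.995<\kappa_3<1.005$ excludes no point allowed by Eqs.~\eqref{eq:unit} and \eqref{eq:dm}. In the heavy thermal region, where $a_2\le7.5$, Eq.~\eqref{eq:zeronum} gives $|R_3^{(0)}|<6\times10^{-4}$. At low mass, a precision of $10^{-4}$ falls short of the invisible decay limit by more than an order of magnitude. The apparent sensitivity comes from the $1/m_1^2$ growth of $R_3^{(0)}$, which Eq.~\eqref{eq:C111} shows to be absent from the amplitude. For example, $m_1=1\GeV$ and $a_2=5\times10^{-3}$ give $R_3^{(0)}=2.5\times10^{-4}$, whereas the physical triangle term is below $2\times10^{-7}$.

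We next drop the assumption that any singlet is the DM, and compare the self-coupling with single-Higgs measurements. At zero momentum, with $g_i=1/(t+m_i^2)$,
\begin{equation}
\delta_V\equiv1-\kappa_V=\frac{v^2}{16\pi^2}\sum_{ik}A_{ik}^2B'_{ik}(0),\qquad
C_{ijk}=\int_0^\infty dt\;t\,g_ig_jg_k .
\end{equation}
A term-by-term comparison fails, because $C_{iik}/B'_{ik}(0)$ diverges logarithmically as $m_i/m_k\to0$. Instead we insert
\[
1=(g_i+g_j+g_k)\int_0^\infty d\tau\,e^{-\tau(g_i+g_j+g_k)}
\]
into $C_{ijk}$. The cyclic symmetry of $A_{ij}A_{jk}A_{ki}$ lets us replace the prefactor $g_i+g_j+g_k$ by $3g_k$. It follows that $R_3^{(0)}=2M_0^2\Tr(AW)$, where
\begin{equation}
W=3\sum_k\int_0^\infty t\,dt\int_0^\infty d\tau\;g_k^2e^{-\tau g_k}\,\psi_k\psi_k^T,\qquad
(\psi_k)_i=A_{ki}\,g_i\,e^{-\tau g_i}.
\end{equation}
The matrix $W$ is positive semidefinite. Hence $\Tr(AW)=\langle A\rangle\Tr W$, where $\langle A\rangle$ lies between the smallest and largest eigenvalues of $A$. Performing the $\tau$ integral and symmetrizing gives $\Tr W=\sum_{ik}A_{ik}^2F_{ik}$, with
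\begin{equation}
F_{ik}=\frac32\int_0^\infty dt\;t\,g_i^2g_k^2\left(\frac1{g_k+2g_i}+\frac1{g_i+2g_k}\right).
\end{equation}

To compare $F_{ik}$ with $B'_{ik}(0)$, choose units in which $m_{i}^2=1+d$ and $m_{k}^2=1-d$, and put $T=1+t$. Then
\begin{align}
F_{ik}&=\int_1^\infty\frac{9T(T-1)\,dT}{(T^2-d^2)(9T^2-d^2)}=\sum_{n\ge0}\frac{c_n\,d^{2n}}{(2n+1)(2n+2)},\qquad c_n=\sum_{l=0}^n9^{-l},\\
3B'_{ik}(0)&=\frac38\int_{-1}^1\frac{(1-x^2)\,dx}{1+xd}=\frac32\sum_{n\ge0}\frac{d^{2n}}{(2n+1)(2n+3)} .
\end{align}
The ratio of the $n$th coefficients is $\eta_n=c_n(2n+3)/(3n+3)$. It satisfies $\eta_0=1$ and
\[
\frac{\eta_{n+1}}{\eta_n}\le\left(1+9^{-n-1}\right)\left(1-\frac1{(2n+3)(n+2)}\right)<1 .
\]
The ratio $F_{ik}/3B'_{ik}(0)$ is a weighted mean of the $\eta_n$, and the weights shift to larger $n$ as $d^2$ grows. It therefore decreases from $1$ at $d=0$ to its value at $d^2=1$, namely
\[
\int_0^\infty\frac{dt}{1+t}\left(\frac1{1+3t}+\frac1{2+3t}\right)=\tfrac12\ln3+\ln\tfrac32=0.9547\ldots
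\]
Collecting the factors, we obtain
\begin{equation}
\boxed{\;R_3^{(0)}=\frac{8v^2}{m_h^2}\,\eta\,\langle A\rangle\,\delta_V\quad\text{with }0.954\le\eta\le1,\qquad
|R_3^{(0)}|\le\frac{8v^2}{m_h^2}\,\|A\|\,\delta_V\;}
\label{eq:ratio}
\end{equation}
A single singlet gives equality, so the constant $8v^2/m_h^2=30.9$ is optimal.

Neither multiplicity, mixing nor a mass hierarchy can therefore raise the ratio $|R_3^{(0)}|/\delta_V$ above its value for one singlet with coupling $\|A\|$. With Eq.~\eqref{eq:unit} the ratio is below $390$. Within this class of models and at one loop, this replaces the estimate of Ref.~\cite{DMS} by an inequality that also holds for tuned parameters. That reference quotes $2\sigma$ sensitivities of $0.34\%$ for $\delta_V$ at FCC-ee and $10\%$ for $\kappa_3$ at FCC-hh. The effective trilinear coupling can be the more sensitive of the two only if $\|A\|>0.95$.

There is also a version at physical momenta. For $s<4m_1^2$, each denominator is at least $1-s/4m_1^2$ times its zero-momentum value. Applying Eq.~\eqref{eq:ratio} to the matrix with entries $|A_{ij}|$, whose norm is at most $\bar a$, and adding the bubbles gives
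\begin{equation}
|R_3(s)|\le\frac{8\bar av^2+\frac23(s+2m_h^2)}{m_h^2\,(1-s/4m_1^2)}\;\delta_V .
\end{equation}
This remains true with the on-shell value of $\delta_V$, since $B'_{ik}(m_h^2)\ge B'_{ik}(0)$.

We finally turn to the quartic coupling. Hein\"avaara \cite{Heinavaara} proved that for any two Hermitian matrices, here $A$ and $\mathcal M$, there is a positive measure $\nu$ on $\mathbb R^2$ such that, for all real $X$ and $Y$,
\begin{equation}
\Tr\hat f(XA+Y\mathcal M)=\int f(Xx+Yb)\,d\nu(x,b),\qquad
\hat f(t)=\int_0^1\frac{1-u}u\,f(tu)\,du .
\end{equation}
The identity holds for every measurable $f$ with $f(t)/t$ locally integrable. We use three choices of $f$.

First, $f=\min(t,0)^2$ shows that $b+Xx\ge0$ on the support of $\nu$ whenever $\mathcal M+XA\ge0$. This applies to all small $|X|$, so away from the origin $b>0$ and $x/b$ is bounded. Second, $f=6t^2$ gives $\hat f=t^2$, so $6x^2d\nu/\bar a^2$ is a probability measure. We denote its averages by $\mathbb E$. Third, $f=6t^2\ln|t|+5t^2$ gives $\hat f=t^2\ln|t|$, which is the nonpolynomial part of $U$. The bound on $x/b$ allows differentiation under the integral, and $f'''=12/t$. Equation~\eqref{eq:R0} becomes
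\begin{equation}
R_3^{(0)}=R_*\,\mathbb E[\zeta],\qquad R_4^{(0)}=R_*\,\mathbb E[6\zeta-2\zeta^2],\qquad
\zeta=\frac{xv^2}b,\qquad R_*=\frac{\bar a^2v^2}{12\pi^2m_h^2}.
\label{eq:moments}
\end{equation}
Since $\mathbb E[\zeta^2]\ge\mathbb E[\zeta]^2$, we obtain
\begin{equation}
\boxed{\;R_4^{(0)}\le6R_3^{(0)}-\frac{2}{R_*}\big(R_3^{(0)}\big)^2\;}
\label{eq:parabola}
\end{equation}
A single singlet has $\zeta=a_2v^2/m_1^2$ and traces out the boundary. Two unmixed singlets give a two-point distribution of $\zeta$ with any mean and any positive variance, so they fill the interior. At fixed $\bar a$, and before vacuum stability or data are imposed, Eq.~\eqref{eq:parabola} is therefore exactly the closure of the attainable region.

Unitarity gives $R_*\le4v^2/3m_h^2<5.16$, so $R_4^{(0)}\le\frac92R_*<23.3$ in every singlet sector. If $b_2\ge0$, we may take $X=-v^2$ in the support argument. Then $\zeta\le1$, which gives $R_3^{(0)}<5.16$ and $R_4^{(0)}<20.7$. For minimal singlet DM with $m_1\ge300\GeV$, Eq.~\eqref{eq:dm} gives $|\zeta|<0.004$, and Eqs.~\eqref{eq:zeronum} and \eqref{eq:moments} yield $|R_4^{(0)}|<8.3\times10^{-3}$.

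\section{Conclusion}
\label{sec:conclusion}

We have bounded the one-loop Higgs self-couplings for all renormalizable $\mathrm Z_2$-symmetric singlet scalar sectors. If the lightest singlet is the DM, Eq.~\eqref{eq:main} limits the trilinear form factor for any DM mass and cosmological history. In the minimal model the deviation is at most $0.16\%$, and below $8\times10^{-6}$ for masses up to $300\GeV$. This extends the negative conclusion of Ref.~\cite{Luo} from four benchmark regions to the whole DM parameter space, and shows that neither precision window proposed there is sufficient. A $5\%$ deviation would point to a second singlet below $15\TeV$.

Independently of DM, Eqs.~\eqref{eq:ratio} and \eqref{eq:parabola} show that the minimal model is the extreme case among singlet sectors. It maximizes the ratio of the trilinear shift to the single-Higgs shift at fixed $\|A\|$, and it maximizes $\kappa_4$ at fixed $\kappa_3$ and $\bar a$.

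We have not bounded higher-loop corrections, which can be sizable as $\bar a$ approaches $4\pi$. Our results on $\kappa_4$ concern the effective potential, so they describe collider processes only when the singlets are heavy compared with the external momenta.

\end{document}
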